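\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Exceptional values for flat fronts in $\mathbb{H}^3$]{Exceptional
values of the Gauss maps of complete flat fronts in hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct complete flat fronts in hyperbolic $3$-space whose two
hyperbolic Gauss maps both omit three, four or six values. We show that
on a complete flat front of genus $\gamma$ one of the two maps omits at
most $2+\sqrt{2\gamma+2}$ values, and that equality is attained exactly
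for $\gamma=1$ and $\gamma=7$. This solves the problem of finding the
common maximal number of exceptional values in genus $0$, $1$, $2$, $3$,
$7$ and $11$, and shows that Kawakami's estimates are sharp. The extremal
front of genus $7$ is unique up to isometries and parallel fronts, and
its Gauss maps satisfy Jacobi's modular equation of degree five.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss map of a minimal surface in $\mathbb{R}^3$ is a meromorphic
function, and completeness of the surface limits the number of values
that this function can omit. If the surface is not a plane, there are at
most four such exceptional values \cite{Fuj}, and at most three when the
total curvature is finite \cite{Oss}. A minimal surface in $\mathbb{R}^4$
has two meromorphic Gauss maps, and one then asks how many values both of
them can omit. For complete nonflat surfaces this number is again at most
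four \cite{Fuj}, and at most three when the total curvature is finite
\cite{HO}.

Flat surfaces in hyperbolic $3$-space $\mathbb{H}^3$ also carry two
meromorphic functions, the hyperbolic Gauss maps $G$ and $G_*$, which
record the two ideal endpoints of each normal geodesic \cite{GMM}. The
only complete flat immersions are horospheres and cylinders, so the
global theory is formulated for flat \emph{fronts}, which may have
singular points. Kokubu, Umehara and Yamada \cite{KUY1}, \cite{KUY2}
developed this theory, and showed how to recover a front from $G$ and
$G_*$.

One of the two Gauss maps of a complete flat front can omit any number of
values, as happens for the genus zero fronts with $G=z$ and $G_*=z^j$.
So here too the problem is to find the \emph{common} maximal number of
exceptional values. It was taken up by Kawakami \cite{Kaw}. His estimate
says that if a complete flat front has genus $\gamma$ and $k$ ends, and if
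$G$ and $G_*$ omit $p\ge3$ and $q\ge3$ values, then
\begin{equation}\label{eqn:kawakami}
\frac{1}{p-2}+\frac{1}{q-2}\ \ge\ \frac{k}{2\gamma-2+k}\;.
\end{equation}
Hence the common number is at most $3$ in genus zero and at most $4$ in
genus one. To our knowledge it has remained open whether these numbers
occur, and even whether there is any complete flat front on which both
maps omit three values.

The question is related to the theory of meromorphic functions that share
values. Sauer \cite{Sau} and Schweizer \cite{Sch} bounded the number of
values shared by two functions on a compact Riemann surface, and examples
of low genus go back to Pizer \cite{Piz} and Reinders \cite{Rei}; see also
\cite{St}. Flat fronts differ in two ways. The two maps need not omit the
same values, and they must satisfy a period condition, which consists of
$2\gamma$ real equations in addition to conditions at the ends. We will
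solve the period problem by symmetry in some cases, and use it as an
obstruction in others.

Writing $m(\gamma)$ for the common maximal number in genus $\gamma$, our
aims are to:
\begin{enumerate}
\item prove that $m(\gamma)\le2+\sqrt{2\gamma+2}$
      (Theorem \ref{thm:bound});
\item construct complete flat fronts with embedded ends, of genus $0$,
      $1$, $7$ and $11$, on which both Gauss maps omit $3$, $4$, $6$ and
      $6$ values, respectively (Theorem \ref{thm:examples});
\item conclude that
      \[ m(0)=3,\qquad m(1)=m(2)=m(3)=4,\qquad m(7)=m(11)=6, \]
      and that $m(\gamma)\ge6$ for every $\gamma\ge13$
      (Corollary \ref{cor:values});
\item show that equality holds in (1) only for $\gamma=1$ and $\gamma=7$,
      and that the extremal front of genus $7$ is essentially unique
      (Theorem \ref{thm:equality}).
\end{enumerate}
In particular, the bounds three and four for minimal surfaces both fail
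for flat fronts. We do not determine $m(\gamma)$ in the other genera, and
we do not decide whether $m(\gamma)$ is bounded.

Section \ref{sec:fronts} recalls the holomorphic representation of flat
fronts. In Section \ref{sec:bound} we prove the upper bound, by extending
the count that gives Schweizer's bound for shared values. In Section
\ref{sec:examples} we associate a pencil of curves to a binary form, and
obtain our examples from singular members of such pencils. The case of
equality is treated in Section \ref{sec:equality}.

\section{Flat fronts in $\mathbb{H}^3$}\label{sec:fronts}

\subsection{The holomorphic representation}
We regard $\mathbb{H}^3$ as the set of matrices $E\bar E^T$ with
$E\in SL_2(\mathbb{C})$, and its ideal boundary as
$\mathbb{P}^1=\mathbb{C}\cup\{\infty\}$. All surfaces are connected and
oriented, and all fronts have a globally defined unit normal.

By \cite{GMM} and \cite{KUY2}, a flat front $f:M\to\mathbb{H}^3$ with unit
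normal $\nu$ determines a complex structure on $M$ for which
\[
f=E\bar E^T,\qquad
\nu=E\begin{pmatrix}1&0\\0&-1\end{pmatrix}\bar E^T,
\]
where $E$ is a holomorphic immersion of the universal cover of $M$ into
$SL_2(\mathbb{C})$ satisfying
\begin{equation}\label{eqn:legendrian}
E^{-1}dE=\begin{pmatrix}0&\theta\\ \omega&0\end{pmatrix}.
\end{equation}
Conversely, every such $E$ for which $f$ and $\nu$ are single-valued on
$M$ gives a flat front. The first fundamental form is
$ds^2=|\omega+\bar\theta|^2$, so the singular set is
$\{|\omega|=|\theta|\}$. The hyperbolic Gauss maps are the meromorphic
functions
\[ G=E_{11}/E_{21},\qquad G_*=E_{12}/E_{22} \]
on $M$. Since $\det E=1$, we have $G(p)\ne G_*(p)$ at every $p\in M$.

Multiplying $E$ on the left by a constant matrix in $SL_2(\mathbb{C})$
moves $f$ by an isometry. This applies one M\"obius transformation to both
$G$ and $G_*$, and does not change $\omega$ or $\theta$. So at any given
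point we may assume that $G$ and $G_*$ are finite.

The next lemma is the representation formula of \cite{KUY1}, \cite{KUY2}.
We include its short proof.

\begin{lemma}\label{lem:representation}
Let $G,G_*\not\equiv\infty$ be meromorphic functions on a Riemann surface
$M$, with $G(p)\ne G_*(p)$ for all $p\in M$. They are the hyperbolic Gauss
maps of a flat front if and only if they have no common critical point
and all periods of
\[ \alpha=\frac{dG}{G-G_*} \]
are purely imaginary. The fronts with these Gauss maps are given by
\begin{equation}\label{eqn:E}
E=\begin{pmatrix}G/\xi&\xi G_*/(G-G_*)\\ 1/\xi&\xi/(G-G_*)\end{pmatrix},
\qquad \frac{d\xi}{\xi}=\alpha,
\end{equation}
and form one family of parallel fronts. For them,
\begin{equation}\label{eqn:forms}
\omega=-\frac{dG}{\xi^2},\qquad \theta=\frac{\xi^2\,dG_*}{(G-G_*)^2}\;.
\end{equation}
\end{lemma}

\begin{proof}
A matrix of determinant one whose columns have ratios $G$ and $G_*$ has
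the form in \eqref{eqn:E}, with $\xi=1/E_{21}$. Its columns $e_1$, $e_2$
satisfy
\[ de_1=\Bigl(\alpha-\frac{d\xi}{\xi}\Bigr)e_1-\frac{dG}{\xi^2}\,e_2. \]
As $E^{-1}dE$ has trace zero, \eqref{eqn:legendrian} is equivalent to
$d\xi/\xi=\alpha$. Then \eqref{eqn:forms} follows, using
$\theta=\det(de_2,e_2)$.

At a pole of $G$ the function $\xi/G$ is holomorphic and nonzero, and at
a pole of $G_*$ so is $\xi$. Hence $E$ is holomorphic everywhere, and the
zeros of $\omega$ and $\theta$ are the critical points of $G$ and $G_*$,
respectively. Finally, $f+\nu=2e_1\bar e_1^T$ and $f-\nu=2e_2\bar e_2^T$
are single-valued exactly when $|\xi|$ is. Multiplying $\xi$ by a constant
replaces $f$ by a parallel front.
\end{proof}

\subsection{Complete fronts and their ends}
A flat front is \emph{complete} if its singular set is compact and every
divergent path has infinite length. We use two results of \cite{KUY2}.
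\begin{itemize}
\item If $f$ is complete, then $M$ is biholomorphic to a compact Riemann
      surface $\overline M$ with finitely many points removed. These
      points are the \emph{ends}, and the genus $\gamma$ of $\overline M$
      is the genus of $f$.
\item If $f$ is complete with $k$ ends, and $G$ and $G_*$ extend
      meromorphically to $\overline M$, then $\deg G+\deg G_*\ge k$, with
      equality if and only if all ends are embedded.
\end{itemize}

\begin{definition}
For a complete flat front $f$, let $D(f)$ be the smaller of the
cardinalities of $\mathbb{P}^1\setminus G(M)$ and
$\mathbb{P}^1\setminus G_*(M)$. Let $m(\gamma)$ be the supremum of $D(f)$
over all complete flat fronts of genus $\gamma$.
\end{definition}

\begin{lemma}\label{lem:ends}
If $D(f)\ge3$, then $G$ and $G_*$ extend to nonconstant meromorphic
functions on $\overline M$, and the ends are exactly the points where
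$G=G_*$.
\end{lemma}

\begin{proof}
Both maps extend by Picard's theorem. Suppose that they have different
values at an end $p$. We may take these values to be finite. Then $\alpha$
is holomorphic at $p$, so the matrix \eqref{eqn:E} extends holomorphically
to $p$, which contradicts completeness.

The two maps are not both constant, because $E$ is an immersion. If one of
them were a constant $a$, the other would equal $a$ at all ends. Being
surjective on $\overline M$, it would omit no value other than $a$.
\end{proof}

\section{An upper bound for the number of exceptional values}
\label{sec:bound}

When $G$ and $G_*$ omit the same values, they share those values on
$\overline M$, and the following estimate is Schweizer's \cite{Sch}. The
proof shows that this assumption is not needed.

\begin{theorem}\label{thm:bound}
Every complete flat front $f$ of genus $\gamma$ satisfies
\[ D(f)\le2+\sqrt{2\gamma+2}\;. \]
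\end{theorem}

\begin{proof}
The right-hand side exceeds $3$, so we may assume that $G$ and $G_*$ omit
sets $A$ and $B$, each consisting of $n\ge4$ values. Let $d$ and $d_*$ be
the degrees of $G$ and $G_*$, and put $K=d+d_*$. Let $\Delta$ be the
pullback of the diagonal of $\mathbb{P}^1\times\mathbb{P}^1$ under
$(G,G_*)$. This is an effective divisor of degree $K$ on $\overline M$.
By Lemma \ref{lem:ends} its support is the set of the $k$ ends, so
$k\le K$.

Every point of $G^{-1}(A)$ is an end, so the Riemann--Hurwitz formula
gives
\begin{equation}\label{eqn:RH}
2\gamma-2+2d\ \ge\ nd-\#G^{-1}(A)\ \ge\ nd-k .
\end{equation}
Adding the same inequality for $G_*$ and $B$, we obtain
\begin{equation}\label{eqn:sum}
(n-2)K\ \le\ 4\gamma-4+2k\ \le\ 4\gamma-4+2K .
\end{equation}
In particular $\gamma\ge1$, and so $d,d_*\ge2$.

For $a\in A\cup B$ there is at least one end at which $G=G_*=a$. If
$a\in A\cap B$, then $G^{-1}(a)=G_*^{-1}(a)$. This set either contains at
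least two points, or is a single point at which $\Delta$ has multiplicity
at least $\min(d,d_*)\ge2$. Therefore
\begin{equation}\label{eqn:K}
K\ \ge\ \#(A\cup B)+\#(A\cap B)=2n .
\end{equation}
Now \eqref{eqn:sum} and \eqref{eqn:K} give
\begin{equation}\label{eqn:chain}
2n(n-4)\ \le\ (n-4)K\ \le\ 4\gamma-4,
\end{equation}
that is, $(n-2)^2\le2\gamma+2$.
\end{proof}

\section{Flat fronts constructed from binary forms}\label{sec:examples}

\subsection{A pencil of curves}
Let $A\subset\mathbb{P}^1$ be a set of $n\ge3$ points, and let $P$ be a
binary form of degree $n$ with zero set $A$. We write $P$ as a polynomial
$P(x)$, which has degree $n-1$ if $\infty\in A$. Under a change of
coordinate
\[
g(x)=\frac{g_{11}x+g_{12}}{J(x)},\qquad J(x)=g_{21}x+g_{22},\qquad
\det(g_{ij})=1,
\]
the polynomial $P$ is replaced by $J^n\cdot(P\circ g)$. Define
\[
\Phi(x,y)=\frac{(x-y)^n}{P(x)P(y)},\qquad
\varphi(x)=x-\frac{nP(x)}{P'(x)}\;.
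\]
Since $g(x)-g(y)=(x-y)/(J(x)J(y))$, the rational function $\Phi$ on
$\mathbb{P}^1\times\mathbb{P}^1$ does not depend on the coordinate. The
graph of $\varphi$ is the locus where $\partial_x\log\Phi=0$, so the
rational map $\varphi:\mathbb{P}^1\to\mathbb{P}^1$ does not depend on it
either. For the polyhedral forms, $\varphi$ is one of the equivariant maps
studied in \cite{DM}.

For $c\ne0$, let $C_c\subset\mathbb{P}^1\times\mathbb{P}^1$ be the curve
of bidegree $(n,n)$ given by
\begin{equation}\label{eqn:curve}
(x-y)^n=c\,P(x)P(y).
\end{equation}
Curves of this kind appear in the study of shared values \cite{St}. The
curve $C_c$ meets the diagonal only at the points $(a,a)$ with $a\in A$,
and it meets each of the lines $x=a$ and $y=a$ only at $(a,a)$.

\begin{lemma}\label{lem:curve}
The curve $C_c$ has the following properties.
\begin{enumerate}
\item Each point $(a,a)$ with $a\in A$ is a node. The ramification indices
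      of $(x,y)$ are $(1,n-1)$ on one branch and $(n-1,1)$ on the other.
\item $C_c$ is reduced and irreducible.
\item Its other singular points are the points $(x,\varphi(x))$ such that
      $x$ has exact period two under $\varphi$ and
      $\Phi(x,\varphi(x))=c$. Such a point is a node if $x$ is a simple
      fixed point of $\varphi\circ\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $a=0$. The terms of lowest order in \eqref{eqn:curve} are
$cP'(0)^2xy$, so the origin is a node. On the branch tangent to $y=0$,
Equation \eqref{eqn:curve} gives $y\sim x^{n-1}/(cP'(0)^2)$. The other
branch is found in the same way.

(2) A line $x=x_0$ contained in $C_c$ would meet every line $y=a$, which
forces $x_0=a$ for all $a\in A$. So $x$, and likewise $y$, is nonconstant
on each component. It follows that each component contains a branch at
every $(a,a)$. By (1), no component is multiple. If $C_c$ were reducible,
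there would be exactly two components, with $x$ of degree $1$ on one and
of degree $n-1$ on the other. On the first, $y$ would be a rational
function of $x$ of degree $n-1$, totally ramified at all $n$ points of
$A$. The Riemann--Hurwitz formula would give $n(n-2)\le2(n-2)$, which is
false.

(3) Away from the diagonal, $C_c$ is a level set of $L=\log\Phi$. In a
coordinate for which the point under consideration is finite,
\[
L_x=\frac{n}{x-y}-\frac{n}{x-\varphi(x)},\qquad
L_y=\frac{n}{y-x}-\frac{n}{y-\varphi(y)}\;.
\]
So the critical points are given by $y=\varphi(x)$ and $x=\varphi(y)$. At
such a point
\[
L_{xx}L_{yy}-L_{xy}^2=
\frac{n^2\,\bigl(\varphi'(x)\varphi'(y)-1\bigr)}{(x-y)^4},
\]
and this is nonzero when $x$ is a simple fixed point of
$\varphi\circ\varphi$.
\end{proof}

Suppose that all singular points of $C_c$ are nodes, and that $s$ of them
lie off the diagonal. Then the normalization $\overline M$ of $C_c$ has
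genus
\begin{equation}\label{eqn:genus}
\gamma=(n-1)^2-n-s .
\end{equation}
We put $G=x$ and $G_*=y$, and let $M$ be $\overline M$ with the $2n$
points over the diagonal removed. We call these points ends, and say that
they have \emph{type} $(1,n-1)$ or $(n-1,1)$, as in Lemma \ref{lem:curve}.

\subsection{The period condition}
The form $\alpha$ depends on the coordinate on $\mathbb{P}^1$, so we
replace it by
\begin{equation}\label{eqn:alpha0}
\alpha_0=\frac{dG}{G-G_*}-\frac1n\,d\log P(G).
\end{equation}
Under the change of coordinate $g$, both $dx/(x-y)$ and
$\frac1n\,d\log P(x)$ change by $-d\log J(x)$. So $\alpha_0$ does not
depend on the coordinate. It is unchanged when $P$ is multiplied by a
constant, and its periods have the same real parts as those of $\alpha$.

Choosing a coordinate in which $G$ and $G_*$ are finite at a given point,
we see that $\alpha_0$ is holomorphic on $M$. At an end of type $(1,n-1)$
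the form $\alpha$ has a simple pole with residue $1$, and at an end of
type $(n-1,1)$ it is holomorphic. So $\alpha_0$ has simple poles at the
ends, with residues
\begin{equation}\label{eqn:residues}
\frac{n-1}{n}\ \ \text{at type }(1,n-1),\qquad
-\frac{n-1}{n}\ \ \text{at type }(n-1,1).
\end{equation}

\begin{proposition}\label{prop:construction}
Suppose that $C_c$ has only nodes, and let $\gamma$ be its genus. Let
$\Gamma$ be a finite group of M\"obius transformations that acts
transitively on $A$, with stabilizers of order $r$, and whose diagonal
action preserves $\Phi$. If
\[ \gamma\le n(r-1), \]
then $G$ and $G_*$ are the hyperbolic Gauss maps of a complete flat front
on $M$ with $2n$ embedded ends. The set of exceptional values of each map
is exactly $A$.
\end{proposition}

\begin{proof}
The group $\Gamma$ acts faithfully on $\overline M$. The stabilizer of
$a\in A$ fixes each of the two ends over $(a,a)$, because they have
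different types. If $\overline M/\Gamma$ had positive genus, the
Riemann--Hurwitz formula would give $2\gamma-2\ge2n(r-1)$, contrary to the
hypothesis. So $\overline M/\Gamma$ is a sphere.

Each element of $\Gamma$ multiplies the form $P$ by a constant, so it
preserves $\alpha_0$. Hence $\alpha_0$ is the pullback of a meromorphic
$1$-form on the sphere. By \eqref{eqn:residues}, this form has only simple
poles, with real residues. Its periods are therefore purely imaginary, and
so are those of $\alpha_0$ and $\alpha$.

Since $C_c$ has only nodes, $(G,G_*)$ is an immersion of $\overline M$.
Thus Lemma \ref{lem:representation} gives a flat front $f$ on $M$.

Let $t$ be a local coordinate centered at an end, where we may assume that
$G=G_*$ is finite. At an end of type $(1,n-1)$ we have $|\xi|\asymp|t|$
and $|G-G_*|\asymp|t|$, so \eqref{eqn:forms} gives
\[ |\omega|\asymp|t|^{-2}|dt|,\qquad |\theta|\asymp|t|^{n-2}|dt| . \]
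At an end of type $(n-1,1)$ we have $|\xi|\asymp1$ and
$|G-G_*|\asymp|t|$, and the same estimates hold with $\omega$ and $\theta$
interchanged. In both cases $ds\ge C|t|^{-2}|dt|$ near the end, for some
$C>0$. So $f$ is complete. The ends are embedded because
$\deg G+\deg G_*=2n$.

Finally, the set of ends equals both $G^{-1}(A)$ and $G_*^{-1}(A)$, which
proves the last claim.
\end{proof}

\subsection{Examples}
In each example below $\varphi$ has degree $n-1$, so
$\varphi\circ\varphi$ has $(n-1)^2+1$ fixed points, counted with
multiplicity. We will exhibit that many distinct ones, including the $n$
points of $A$, which $\varphi$ fixes. All of them are then simple, so every
curve $C_c$ has only nodes, by Lemma \ref{lem:curve}.

When $n$ is even, a group $\Gamma$ permuting $A$ acts on the form $P$ by a
character $\chi$, and on $\Phi$ by $\chi^{-2}$. The dihedral and
octahedral groups have only characters with $\chi^2=1$, so they preserve
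$\Phi$.

\begin{example}\label{ex:three}
Take $n=3$ and $P=x^3-1$, so that $\varphi=x^{-2}$. The points of period
two are $0$ and $\infty$, with $\Phi(0,\infty)=1$ and $\Phi(\infty,0)=-1$.
By \eqref{eqn:genus}, the curve $C_1$ has genus $4-3-1=0$. Proposition
\ref{prop:construction} applies to the group generated by
$x\mapsto e^{2\pi i/3}x$.

This example can be written out in full. We have
\[
G=\frac{3z}{z^3+2},\qquad G_*=\frac{4-z^3}{3z^2},\qquad
\xi=\frac{z^3+8}{z^3+2},
\]
and
\[
E=\begin{pmatrix}
\dfrac{3z}{z^3+8}&\dfrac{4-z^3}{z^3-1}\\[3mm]
\dfrac{z^3+2}{z^3+8}&\dfrac{3z^2}{z^3-1}
\end{pmatrix}.
\]
The six ends are the roots of $(z^3-1)(z^3+8)$, and both Gauss maps omit
the cube roots of unity. Rational functions sharing three values were
found by Pizer \cite{Piz}.
\end{example}

\begin{example}\label{ex:four}
Take $n=4$ and $P=x^4-1$, so that $\varphi=x^{-3}$. There are six points
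of period two. At $0$ and $\infty$ we have $\Phi(x,\varphi(x))=-1$. At the
four roots of $x^4=-1$ we have $\varphi(x)=-x$ and $\Phi(x,-x)=-4$. So the
curve $C_{-4}$ has genus $9-4-4=1$. Proposition \ref{prop:construction}
applies to the dihedral group generated by $x\mapsto ix$ and
$x\mapsto1/x$, for which $r=2$. Up to a M\"obius transformation, $G$ and
$G_*$ are the elliptic functions sharing four values that were found by
Reinders \cite{Rei}.
\end{example}

\begin{example}\label{ex:six}
Take $n=6$ and $P=x^5-x$. Then $A=\{0,\infty,\pm1,\pm i\}$ is the vertex
set of a regular octahedron, and
\[ \varphi(x)=\frac{x(5-x^4)}{5x^4-1}\;. \]
Let $\Gamma$ be the rotation group of the octahedron, for which $r=4$. It
commutes with $\varphi$.

The point $x=e^{\pi i/4}$ is the midpoint of an edge. It satisfies
$\varphi(x)=-x$ and $\varphi(-x)=x$, and
\[ \Phi(x,-x)=\frac{(2x)^6}{(-2x)(2x)}=16 . \]
Next put $\mu=2+\sqrt3$, so that $\mu^2+1=4\mu$. The point
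$x=\mu^{-1/2}e^{\pi i/4}$ is the center of a face. Since
$5\mu^2+1=\mu(\mu^2+5)$, it satisfies $\varphi(x)=-\mu x$ and
$\varphi(-\mu x)=x$, and
\[
\Phi(x,-\mu x)=\frac{(1+\mu)^6}{\mu(1+\mu^2)^2}
=\frac{(6\mu)^3}{16\mu^3}=\frac{27}{2}\;.
\]
The $6$ vertices, $12$ edge midpoints and $8$ face centers account for all
$26$ fixed points of $\varphi\circ\varphi$. By \eqref{eqn:genus}, the
curve $C_{16}$ has genus $7$, the curve $C_{27/2}$ has genus $11$, and
every other $C_c$ has genus $19$. Since $n(r-1)=18$, Proposition
\ref{prop:construction} applies to $C_{16}$ and $C_{27/2}$.
\end{example}

\begin{remark}
With $x=u^2$ and $y=v^2$, the equation of $C_{16}$ becomes
\[ (u^2-v^2)^6=16u^2v^2(1-u^8)(1-v^8), \]
which is a form of Jacobi's modular equation of degree five \cite{Jac}.
\end{remark}

These examples prove our existence result.

\begin{theorem}\label{thm:examples}
For each of the pairs
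\[ (\gamma,n)=(0,3),\ (1,4),\ (7,6),\ (11,6) \]
there is a complete flat front in $\mathbb{H}^3$ of genus $\gamma$, with
$2n$ embedded ends, whose two hyperbolic Gauss maps both omit exactly $n$
values.
\end{theorem}

\begin{remark}
The fronts of genus $0$ and $1$ attain the bounds $3$ and $4$ that follow
from \eqref{eqn:kawakami}. The fronts of genus $1$ and $7$ give equality
in \eqref{eqn:kawakami} itself, with both sides equal to $1$ and to $1/2$,
respectively.
\end{remark}

\begin{corollary}\label{cor:values}
We have $m(0)=3$, $m(1)=m(2)=m(3)=4$ and $m(7)=m(11)=6$. Moreover,
$m(\gamma)\ge4$ for all $\gamma\ge1$, and $m(\gamma)\ge6$ for all
$\gamma\ge13$.
\end{corollary}

\begin{proof}
The pullback of a complete flat front to a finite unbranched cover of $M$
is a complete flat front with the same exceptional values. We specify such
covers by their monodromy on the standard generators of $\pi_1(M)$.
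Generators that are not mentioned act trivially.

For $\gamma\ge2$, start from the front of genus $1$, and let the loops
around two ends act by a $\gamma$-cycle and its inverse. The resulting
cover has genus $\gamma$.

For $\gamma\ge13$, write $\gamma-1=6N+j$ with $N\ge2$ and $0\le j\le5$.
Start from the front of genus $7$. Let one handle generator act by an
$N$-cycle, and let the loops around $2j$ of the twelve ends act by one
fixed transposition. The cover is connected, and its genus is
$6N+j+1=\gamma$.

Together with Theorem \ref{thm:examples}, this gives all the lower bounds.
The upper bounds follow from Theorem \ref{thm:bound}.
\end{proof}

\section{The case of equality}\label{sec:equality}

The number $2+\sqrt{2\gamma+2}$ is an integer for $\gamma=1,7,17,31,\dots$.
The proof of Theorem \ref{thm:bound} made no use of the period condition.
We now show that this condition rules out equality in all of these genera
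except the first two. In the extremal case it can be solved explicitly,
and it then determines the first terms of the Taylor expansion of $P$ at
each of its roots.

\begin{theorem}\label{thm:equality}
There is a complete flat front $f$ of genus $\gamma$ with
$D(f)=2+\sqrt{2\gamma+2}$ if and only if $\gamma=1$ or $\gamma=7$. For
$\gamma=7$, the front is the one obtained from $C_{16}$ in Example
\ref{ex:six}, up to reparametrization, isometries of $\mathbb{H}^3$ and
passage to a parallel front.
\end{theorem}

Existence is contained in Theorem \ref{thm:examples}. For the rest of the
proof, let $f$ be a complete flat front with $n=D(f)=2+\sqrt{2\gamma+2}$
and $\gamma\ne1$. Since $(n-2)^2$ is even, $n$ is even and $n\ge6$. We
keep the notation of the proof of Theorem \ref{thm:bound}.

\begin{lemma}\label{lem:extremal}
We have $A=B$ and $d=d_*=n$. Over each $a\in A$ there are exactly two
ends, of types $(1,n-1)$ and $(n-1,1)$, and neither $G$ nor $G_*$ has a
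critical point in $M$. If $P$ is a form with zero set $A$, then
$\Phi(G,G_*)$ is a nonzero constant.
\end{lemma}

\begin{proof}
As $n>4$, equality holds throughout \eqref{eqn:RH}--\eqref{eqn:chain}. So
$k=K=2n$ and $d=d_*=n$, every end lies in both $G^{-1}(A)$ and
$G_*^{-1}(B)$, and there are no critical points outside the ends. Because
$G=G_*$ at the ends, $A=B$.

Since $k=K$, the divisor $\Delta$ is reduced. Since equality holds in
\eqref{eqn:K}, it has exactly two points over each $a\in A$. Let $(e,e_*)$
be the ramification indices of $(G,G_*)$ at one of them, so that they are
$(n-e,n-e_*)$ at the other. Each of these two pairs contains a $1$, as
$\Delta$ is reduced. Hence they are $(1,n-1)$ and $(n-1,1)$.

The function $\Phi(G,G_*)$ has no zeros or poles in $M$. At each end its
order is $n-1-(n-1)=0$. So it is a nonzero constant.
\end{proof}

\begin{lemma}\label{lem:jet}
In any coordinate for which $a\in A$ is finite, there is a
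$\lambda\in\mathbb{C}$ such that
\begin{equation}\label{eqn:jet}
P(a+z)=P'(a)\,z\,(1+\lambda z)^{n-1}+O(z^{n-1}).
\end{equation}
\end{lemma}

\begin{proof}
Consider the meromorphic function
\[
R=\Bigl(\frac{dG_*}{dG}\Bigr)^{n}\Bigl(\frac{P(G)}{P(G_*)}\Bigr)^{2}
\]
on $\overline M$. It does not depend on the coordinate on $\mathbb{P}^1$.
By Lemma \ref{lem:extremal}, it has no zeros or poles in $M$. Its order is
$(n-2)^2$ at the ends of type $(1,n-1)$, and $-(n-2)^2$ at the others.

Comparing with \eqref{eqn:residues}, we see that
$n(n-2)^2\alpha_0-(n-1)\,d\log R$ is holomorphic on $\overline M$. Its
periods are purely imaginary, by Lemma \ref{lem:representation}, so it
vanishes:
\begin{equation}\label{eqn:explicit}
n(n-2)^2\,\alpha_0=(n-1)\,d\log R .
\end{equation}

We may take $a=0$. We expand \eqref{eqn:explicit} at the end of type
$(1,n-1)$ over $0$, where $x=G$ is a local coordinate and
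$y=G_*=O(x^{n-1})$. Put $\Pi=x^n/P(x)$, which vanishes to order $n-1$.
Since $\Phi(x,y)$ is a nonzero constant, there is a constant $C\ne0$ with
\[
y=C\,\Pi\,\bigl(1+O(x^{n-2})\bigr),\qquad
\frac{dy}{dx}=C\,\Pi'\,\bigl(1+O(x^{n-2})\bigr).
\]
It follows that
\begin{align*}
n\,\alpha_0&=d\log\Pi+O(x^{n-3})\,dx,\\
d\log R&=n\,d\log(x^2\Pi')-4\,d\log\Pi+O(x^{n-3})\,dx .
\end{align*}
As $(n-2)^2+4(n-1)=n^2$, Equation \eqref{eqn:explicit} becomes
\begin{equation}\label{eqn:ode}
d\log(x^2\Pi')-\frac{n}{n-1}\,d\log\Pi=O(x^{n-3})\,dx .
\end{equation}

Write $P(x)=P'(0)\,x\,V(x)^{n-1}$, with $V$ holomorphic near $0$ and
$V(0)=1$. Then $\Pi$ is a constant multiple of $(x/V)^{n-1}$, and the
left-hand side of \eqref{eqn:ode} equals $d\log(V-xV')$. So
$V-xV'=1+O(x^{n-2})$. This says that the coefficients of
$x^2,\dots,x^{n-3}$ in $V$ vanish, which is \eqref{eqn:jet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
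Put $N=n-1\ge5$. Move one point of $A$ to $0$, and apply Lemma
\ref{lem:jet} there. In the new coordinate $w=x/(1+\lambda x)$, the form
$P$ is a constant multiple of $w+O(w^{N})$. Taking $1/w$ as our coordinate
$x$, and rescaling $P$, we therefore have
\[ P(x)=x^N+b_1x+b_0 \]
for some constants $b_0$ and $b_1$.

This polynomial has $N$ simple roots, so it has a root $a\ne0$. We apply
Lemma \ref{lem:jet} at $a$. Since $N\ge5$, we can compare the coefficients
of $z^2$, $z^3$ and $z^4$ in \eqref{eqn:jet}, to get
\begin{equation}\label{eqn:coefficients}
\binom{N}{j}a^{N-j}=P'(a)\binom{N}{j-1}\lambda^{j-1},\qquad j=2,3,4 .
\end{equation}
Dividing consecutive equations gives
\[ \lambda a=\frac{2(N-2)}{3(N-1)}=\frac{3(N-3)}{4(N-2)}\;. \]
Thus $8(N-2)^2=9\bigl((N-2)^2-1\bigr)$, and so $N=5$. Hence $n=6$ and
$\gamma=7$.

Now $\lambda a=1/2$, and the case $j=2$ of \eqref{eqn:coefficients} gives
$P'(a)=4a^4$. So $b_1=-a^4$, and then $P(a)=0$ gives $b_0=0$. After
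rescaling $x$ and $P$, we have $P=x^5-x$.

By Lemma \ref{lem:extremal}, the pair $(G,G_*)$ maps $\overline M$ onto
one of the curves $C_c$ of Example \ref{ex:six}. This map is birational,
because $x$ has degree $6$ on both curves. So $C_c$ has genus $7$, which
forces $c=16$. Finally, the Gauss maps determine $f$ up to parallel
fronts, by Lemma \ref{lem:representation}.
\end{proof}

\end{document}
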